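\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmks*}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{An exponential rate in the intersection spectrum conjecture,
uniformly in the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a one-frequency discrete Schr\"odinger operator with analytic potential, we
show that the absolutely continuous spectrum differs from the intersection
spectrum of the $n$-th continued fraction approximant by a set of measure at most
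$Ce^{-cn}$. The constants do not depend on the frequency, and the rate cannot be
better than exponential. For almost every frequency this gives a H\"older bound
valid for all rational approximants.

The same proof gives a uniform power rate, and hence convergence in measure along
all rationals, for potentials of class $C^{1+\nu}$, $\nu>0$. We show that the
latter convergence can fail in the class $C^1$.
\end{abstract}

\section{Introduction}

Let $f$ be a real continuous function on $\T=\R/\Z$. Our subject is the family of operators
\[ [H_{\alpha,\theta}\psi](j)=\psi(j+1)+\psi(j-1)+f(\theta+j\alpha)\psi(j)~,
   \qquad \psi\in\ell^2(\Z)~. \]
For a reduced fraction $p/q$ the operator is periodic, and the intersection
spectrum is defined by
\[ S_-(p/q)=\bigcap_{\theta\in\T}\sigma(H_{p/q,\theta})~. \]
For any $\alpha\in\R$, let $\bar\gamma$ be the Lyapunov exponent averaged over
$\theta$ (see Section~\ref{s:transfer}), and set
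\[ \A(\alpha)=\{E\in\R \mid \bar\gamma(E,\alpha)=0\}~. \]
For irrational $\alpha$ this is an essential support of the absolutely continuous
spectrum \cite[Chapter~9]{CFKS}, whereas $\A(p/q)=S_-(p/q)$. The following
conjecture is due to Y.~Last; we quote it in the form given by Shamis \cite{Sh}.

\begin{conj*}
If $f$ is analytic and $\alpha$ is irrational, then $S_-(p/q)\to\A(\alpha)$ as
$p/q\to\alpha$, up to sets of Lebesgue measure zero.
\end{conj*}

Shamis proved that $\limsup S_-(p/q)\subset\A(\alpha)$, and that the opposite
inclusion holds once the periodic spectra are replaced by their
$\epsilon$-neighbourhoods. Jitomirskaya and Marx \cite{JM} established almost
everywhere convergence along a subsequence of the continued fraction convergents
(along all of them for Diophantine $\alpha$), and sketched an argument of Avila
for the full sequence. Their theorem was extended to sufficiently smooth $f$ and
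almost every $\alpha$ by Zhao \cite{Z}, and to a range of Gevrey classes by Cheng,
Ge, You and Zhou \cite{CGYZ}. Recently Jitomirskaya, Li and Shao \cite{JLS} proved
that
\begin{equation}\label{eq:inmeasure}
 |\A(\alpha)\,\triangle\, S_-(p/q)|\to0 \quad\text{as}\quad p/q\to\alpha
\end{equation}
for all analytic $f$ and all real $\alpha$; the almost Mathieu case is due to
Gorodetski and Kleptsyn \cite{GK}. It is also shown in \cite{JLS} that along
arbitrary rationals one cannot replace convergence in measure by convergence
almost everywhere.

For general analytic $f$ these results give no rate. They rely on the theorem of
Avila, Fayad and Krikorian \cite{AFK}, which applies to almost every energy from
some uncontrolled scale on. Our main result provides a rate, which is moreover the
same for all frequencies.

\begin{thm}\label{thm:an}
Let $f$ be analytic and bounded by $M$ in the strip $|\im\theta|<\eta$. There exist
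$C,c>0$, depending only on $M$ and $\eta$, such that for every $\alpha\in\R$ and
every convergent $p_n/q_n=[a_0;a_1,\dots,a_n]$ of $\alpha$
\[ |\A(\alpha)\,\triangle\, S_-(p_n/q_n)|\leq Ce^{-cn}~. \]
\end{thm}

Rational $\alpha$ is allowed, with either of its two expansions. Consequently,
$|\A(\alpha)\triangle S_-(p/q)|\le 2Ce^{-cn}$ for {\em every} fraction $p/q$ that
shares the partial quotients $a_0,\dots,a_n$ with $\alpha$. Recall that for almost
every $\alpha$, and for every $\alpha$ of bounded type, the denominators $q_n$ grow
at most exponentially.

\begin{cor}\label{cor}
Let $f$ and $c$ be as above, and let $\alpha$ be irrational with $q_n\le e^{An}$ for
all $n$. Then for every rational $p/q$
\[ |\A(\alpha)\,\triangle\, S_-(p/q)|\leq C(M,\eta,A)\,|\alpha-p/q|^{c/(2A)}~. \]
In particular, the conjecture holds along any sequence of rationals for which the
right-hand side is summable, such as the decimal truncations of $\alpha$.
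\end{cor}

At the end of Section~\ref{s:pfs} we check that no bound decaying faster than
exponentially can hold in Theorem~\ref{thm:an}. We also check that there is no
bound in terms of $|\alpha-p/q|$ that tends to zero and depends only on $M$ and
$\eta$.

\vspace{2mm}
The proof uses analyticity only through a Bernstein-type inequality. Without it we
obtain a slower rate.

\begin{thm}\label{thm:sm}
Let $f\in C^{1+\nu}(\T)$, $0<\nu\le1$. There exists $C$, depending only on $\nu$ and
$\|f\|_{C^{1+\nu}}$, such that for every $\alpha\in\R$ and every convergent
$p_n/q_n$ of $\alpha$, $n\ge1$,
\[ |\A(\alpha)\,\triangle\, S_-(p_n/q_n)|\leq Cn^{-1/6}~. \]
In particular, \eqref{eq:inmeasure} holds for every irrational $\alpha$.
\end{thm}

We have not been able to decide whether the rate is exponential in this case too.
However, the range of $\nu$ is sharp.

\begin{thm}\label{thm:c1}
There exist $f\in C^1(\T)$, an irrational $\alpha$, and rationals
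$\beta_j\to\alpha$ such that $|\A(\alpha)|\ge3$ and $|S_-(\beta_j)|\to0$.
\end{thm}

The idea behind Theorem~\ref{thm:an} is the following. The square root of the
determinant of the Gram matrix of the solutions is a superadditive function of the
segment. By Kotani theory, it grows only linearly for almost every energy in
$\A(\alpha)$, so it must be nearly additive at most scales. We show that each such
scale halves the sensitivity of the transfer matrices to the phase. Once this
sensitivity is small, one can pass from each convergent to the next at the cost of
a small set of energies.

Several ingredients have earlier sources. The general plan (Kotani theory, then
renormalization, then a local argument) is that of Avila and Krikorian \cite{AK}
and of \cite{AFK}; Proposition~\ref{prop:decay} is a quantitative counterpart of
the convergence of renormalization used there. The reverse triangle inequality was
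used to produce monotone quantities for renormalization by Krikorian \cite{Kr}.
Gram determinants of transfer matrices appear in the work of Avila and
Jitomirskaya \cite{AJ}. The pointwise conjugation of an elliptic $q$-step transfer
matrix in Lemma~\ref{lem:step} goes back to Fayad and Krikorian \cite{FK}. We do
not use the theorems of these papers.

\vspace{2mm}
Section~\ref{s:prel} sets up the notation and the standard tools.
Section~\ref{s:phase}, which is the core of the paper, studies the dependence of
the transfer matrices on the phase. Theorems~\ref{thm:an} and~\ref{thm:sm} are
proved in Section~\ref{s:pfs}, and Theorem~\ref{thm:c1} in Section~\ref{s:c1}.

\section{Preliminaries}\label{s:prel}

Until Section~\ref{s:c1} we assume that, for some $M\geq1$,
\[ |f|\le M~,\qquad |f'|\le M~,\qquad |f'(\theta+t)-f'(\theta)|\le M|t|^\nu~. \]
In the analytic case we take $\nu=1$ and assume in addition, adjusting $M$ and
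$\eta$, that the first two bounds hold for $|\im\theta|\le\eta$. We consider only
energies $|E|\le M+2$, since the others are not in $\A(\alpha)$. The constants
$C,c>0$, and those implicit in $O(\cdot)$, depend only on $M,\nu,\eta$ and may vary.
Integrals without limits are over $\T$.

\subsection{Transfer matrices and continued fractions}\label{s:transfer}

Set $\Phi_0=\Id$ and
\[ T(\theta)=\begin{pmatrix}E-f(\theta)&-1\\1&0\end{pmatrix},\qquad
   \Phi_j(\theta)=T(\theta+(j-1)\alpha)\cdots T(\theta)~,\qquad D_j=\tr\Phi_j~. \]
The averaged Lyapunov exponent is
\[ \bar\gamma(E,\alpha)=\lim_{j\to\infty}\frac1j\int\ln\|\Phi_j\|\,d\theta
   =\inf_j\frac1j\int\ln\|\Phi_j\|\,d\theta~. \]
For $\alpha=p/q$ it vanishes exactly when $|D_q(\theta)|\le2$ for all $\theta$, that
is, on $S_-(p/q)$.

The convergents of $\alpha$ satisfy $q_0=1$, $q_{k+2}\ge2q_k$, and
$|q_k\alpha-p_k|\le1/q_{k+1}$ (for the last convergent of a rational number the
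left-hand side is zero). We call the numbers $q_k$ {\em denominators}. For a
denominator $q$, the points $\theta+j\alpha$, $0\le j<q$, have two standard
properties:
\begin{enumerate}
\item[(O1)] their mutual distances in $\T$ are at least $1/(2q)$;
\item[(O2)] they are obtained from the points $\theta+i/q$, $0\le i<q$, by moving
each by at most $1/q$.
\end{enumerate}

\subsection{Two quadratic forms}

A {\em form} is a real symmetric $2\times2$ matrix, and a {\em metric} is a
positive definite form of determinant one. We write $Z[B]=B^{T}ZB$, and $|X|\le Y$
means $-Y\le X\le Y$. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
so that $e^{\phi J}$ is the rotation by $\phi$.

To {\em compute in a metric} $Q$ means to choose $B\in SL_2(\R)$ with $Q[B]=\Id$,
to replace each form $Z$ by $Z[B]$ and each linear map $P$ by $B^{-1}PB$, and only
then to take norms and traces. This preserves determinants, and takes the linear
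map $JZ$ to $J\,Z[B]$. The resulting norm is denoted $\|\cdot\|_Q$. The quantity
$d(Q,Q')=\ln\|Q'\|_Q$ is the hyperbolic distance between metrics. It is invariant
under $Q\mapsto Q[B]$, $B\in SL_2(\R)$.

For a segment $I$ of non-negative integers, define
\[ Y_I(\theta)=\sum_{k\in I}\Phi_k^T\Phi_k~,\qquad
   X_I(\theta)=\sum_{k\in I}f'(\theta+k\alpha)\,\Phi_k^Te_1e_1^T\Phi_k~, \]
where $e_1=(1,0)^T$. Abbreviate $Y_j=Y_{[0,j)}$ and $X_j=X_{[0,j)}$. Then
$Y_{[i,i+j)}(\theta)=Y_j(\theta+i\alpha)[\Phi_i(\theta)]$, and likewise for $X$.
Since $T^{-1}T'=f'Je_1e_1^T$, we have $\Phi_j'=\Phi_jJX_j$. Hence
\begin{equation}\label{eq:psi}
 \Psi_j(\theta,t):=\Phi_j(\theta)^{-1}\Phi_j(\theta+t)\quad\text{satisfies}\quad
 \partial_t\Psi_j=\Psi_j\,JX_j(\theta+t)~.
\end{equation}
Set
\[ s_L=\sqrt{\det Y_L}~,\qquad r_L=\frac1L\min_\theta s_L(\theta)~,\qquad
   \bar r_L=\frac1L\int s_L\,d\theta~. \]
By Minkowski's determinant inequality,
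\begin{equation}\label{eq:super}
 s_{i+j}(\theta)\ge s_i(\theta)+s_j(\theta+i\alpha)~,
\end{equation}
and in particular $1\le r_L\le\bar r_L$. For any metric $Q$, the inequality of the
means gives
\begin{equation}\label{eq:amgm}
 s_L\le\tfrac12\tr(Q^{-1}Y_L)=\sum_{j<L}\tfrac12\tr(\Phi_jQ^{-1}\Phi_j^T)~.
\end{equation}
Also, $s_{L+1}^2\ge\det(\Id+\Phi_L^T\Phi_L)\ge\|\Phi_L\|^2$, so by Jensen's inequality
\begin{equation}\label{eq:off}
 \bar r_L\to\infty\quad\text{for}\quad E\notin\A(\alpha)~.
\end{equation}

\begin{lemma}\label{lem:lip}
If $|X_j|\le\mu Y_L$ for all $j\le L$, then
\[ |Y_L'|\le4\mu s_LY_L\quad\text{and}\quad|(1/s_L)'|\le4\mu~. \]
Moreover, if each of the $L$ values of the potential is changed by at most
$\epsilon$, then $1/s_L$ changes by at most $4\epsilon$.
\end{lemma}

\begin{proof}
Compute in the metric $Y_L/s_L$, and let $Z_j=\Phi_j^T\Phi_j$. We have
$\|X_j\|\le\mu s_L$ and $Z_j'=Z_jJX_j-X_jJZ_j$. Therefore
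$\|Y_L'\|\le2\mu s_L\sum_{j<L}\tr Z_j=4\mu s_L^2$, which gives both inequalities.
For the last statement, apply the same computation to the linear interpolation
between the two potentials, for which the hypothesis holds with $\mu=\epsilon$.
\end{proof}

\subsection{A bound from Kotani theory}

The next lemma is a form of an estimate of Deift and Simon \cite{DS}. It holds for
any continuous $f$.

\begin{lemma}\label{lem:kotani}
For any $\alpha\in\R$ and $R>0$,
\[ |\{E\in\A(\alpha)\mid \textstyle\sup_L\bar r_L>R\}|\le2\pi/R~. \]
\end{lemma}

\begin{proof}
Let $m(z,\theta)$ be the Weyl function of the restriction of $H_{\alpha,\theta}$ to
$\{0,1,\dots\}$, and let $k$ be the integrated density of states, averaged over
$\theta$. For $z=E+iy$, $y>0$, one has the standard identities \cite{CFKS,Si}
\begin{gather*}
 -1/m(z,\theta)=z-f(\theta)+m(z,\theta+\alpha)~,\\
 \int\ln\Big(1+\frac y{\im m(z,\theta)}\Big)d\theta=2\bar\gamma(z,\alpha)
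   =2\int_\R\ln|z-x|\,dk(x)~.
\end{gather*}
(For rational $\alpha$, apply them to each periodic orbit and integrate.) If
$E\in\A(\alpha)$ and $k'(E)$ exists, then $\bar\gamma(E+iy,\alpha)/y\to\pi k'(E)$ as
$y\to0$. By the theorems of Fubini and Fatou, for almost every $E\in\A(\alpha)$ the
limit $m(\theta)=m(E+i0,\theta)$ exists for almost every $\theta$, and
$\int d\theta/\im m\le2\pi k'(E)$.

Let $v=(-m,1)^T$, and define a metric $Q(\theta)$ by
$Q^{-1}=\mathrm{Re}(v\bar v^T)/\im m$. The first identity gives
$Tv=-m\,v(\theta+\alpha)$ and $\im m(\theta+\alpha)=\im m/|m|^2$. Hence
\[ TQ^{-1}T^T=Q^{-1}(\theta+\alpha)~,\qquad
   \tr Q^{-1}=\frac1{\im m(\theta)}+\frac1{\im m(\theta+\alpha)}~. \]
By \eqref{eq:amgm}, $\bar r_L\le2\pi k'(E)$ for all $L$. It remains to use
$\int_\R k'\,dE\le1$.
\end{proof}

\subsection{Estimates on analytic functions and polynomials}

\begin{lemma}\label{lem:bern}
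Let $F$ be periodic and analytic for $|\im\theta|\le\eta$, and let $|F|\le C^N$
there, $N\ge1$. If $|F|\le A$ on $\R$, where $A\ge1$, then $|F'|\le C'NA$ on $\R$.
\end{lemma}

\begin{proof}
By the three lines theorem, $|F|\le CA$ for $|\im\theta|\le\eta/N$. Now apply
Cauchy's estimate.
\end{proof}

In the analytic case, the entries of $X_N$ and $Y_N$ are analytic and bounded by
$C^N$ in the strip, so the lemma applies to quadratic expressions in them.

Estimates similar to the next one are proved in \cite{JM}.

\begin{lemma}\label{lem:level}
For any $q$, $\alpha$, $\theta$, and $0<\epsilon\le1$, the set $Z$ of energies
$|E|\le M+2$ for which $\big||D_q(\theta)|-2\big|\le\epsilon$ has measure at most
$C\sqrt\epsilon$.
\end{lemma}

\begin{proof}
As a function of $E$, $D=D_q$ is the discriminant of a $q$-periodic operator, so it
has $q$ simple zeros in $[-M-2,M+2]$. Therefore
\[ \frac{qD}{\partial_ED}=E-a-\sum_j\frac{c_j}{E-y_j}~,\qquad c_j>0~,\quad y_j\in\R~, \]
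where $a$ and $\sum c_j$ are the mean and the variance of the zeros. By Boole's
identity, the last sum exceeds $\epsilon^{-1/2}$ in absolute value on a set of
measure $2\sqrt\epsilon\sum c_j\le C\sqrt\epsilon$. On the rest of $Z$ we have
$|\partial_ED|\ge cq\sqrt\epsilon$. On the other hand,
$\int_Z|\partial_ED|\,dE\le4q\epsilon$, since $D$ takes each value at most $q$ times.
\end{proof}

\section{Dependence on the phase}\label{s:phase}

In this section $E$ and $\alpha$ are fixed. Let $R\ge2$, and set
\[ \Lambda=1\ \text{ in the analytic case}~,\qquad
   \Lambda=R\ \text{ in the $C^{1+\nu}$ case}~. \]

\subsection{Flat scales}

We say that a denominator $q$ is {\em $\epsilon$-flat with slope $\rho$} if
\[ |s_j(\theta)-\rho j|\le\epsilon\rho q\qquad
   \text{for all $\theta$ and all $0\le j\le4q$}~. \]
Let $\rho_k=\max_{L\le q_k}r_L$. This is a non-decreasing sequence, and $\rho_0=1$.

\begin{lemma}\label{lem:flat}
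There exist $C_0,c_0>0$ with the following property. Let $0<\epsilon\le1/2$ and
$m\ge C_0\ln(\Lambda/\epsilon)$. If $\rho_k\le R$ and
$\rho_{k+2m}\le(1+c_0\epsilon^2/\Lambda)\rho_k$, then $q_{k+m}$ is $\epsilon$-flat
with slope $\rho_k$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$, $q=q_{k+m}$, $N=4q$, $L=q_{k+2m}$. For large $C_0$ we have
$q_k\le\epsilon q/16$. By \eqref{eq:super},
\begin{equation}\label{eq:lower}
 s_j(\theta)\ge\rho(j-q_k)\qquad\text{for all $j$ and $\theta$}~.
\end{equation}
Since $s_j(\theta)\le s_N(\theta)-s_{N-j}(\theta+j\alpha)$, it suffices to prove that
$\max s_N\le\rho(N+\epsilon q/2)$.

Suppose this fails. Then $s_N\ge\rho(N+\epsilon q/4)$ on an interval $U$ of length
$w=c\epsilon/(\Lambda q)<1/(2q)$ around the point of maximum. In the analytic case
this follows from Lemma~\ref{lem:bern} applied to $s_N^2=\det Y_N$. In the
$C^{1+\nu}$ case it holds because $1/s_N$ is $4M$-Lipschitz (Lemma~\ref{lem:lip})
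and $\rho\le\Lambda$.

Fix any $\theta$. By (O2), there are at least $wL-3$ times $0\le i<L$ at which
$\theta+i\alpha\in U$, and by (O1) they are at least $q$ apart. Keep every fourth of
these times, and drop the last one kept. For large $C_0$ we have $wL\geq14$, so we
obtain $n\ge wL/8$ disjoint segments $[i,i+N)\subset[0,L)$ with
$\theta+i\alpha\in U$. Their complement consists of at most $2n$ segments, to which
we apply \eqref{eq:lower}. By \eqref{eq:super},
\[ s_L(\theta)\ge\rho\Big(L+\frac{n\epsilon q}4-2nq_k\Big)
   \ge\rho L\Big(1+\frac{c\epsilon^2}{64\Lambda}\Big)~. \]
As $\theta$ is arbitrary, this contradicts the hypothesis if $c_0<c/64$.
\end{proof}

\subsection{Contraction at a flat scale}

Let $\Gamma\ge1$ be a constant, to be chosen in the next lemma. We say that
$\mathcal P(\ell,\mu)$ holds if $1/\ell\le\mu\le M$ and, for all $\theta$ and all
$0\le j\le\ell$,
\begin{align}
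 |X_j(\theta)|&\le\mu Y_\ell(\theta)~,\label{eq:Pa}\\
 |X_j(\theta+t)-X_j(\theta)|&\le\mu\,(\lambda|t|)^\nu\,Y_\ell(\theta)
   \qquad\text{whenever }\lambda|t|\le1~,\label{eq:Pb}
\end{align}
where $\lambda=\Gamma\mu\max s_\ell$. Since $Y_1=\Id$, $\mathcal P(1,M)$ holds.
Cutting $[0,j)$ into blocks of length $\ell$, we see that \eqref{eq:Pa} implies
\begin{equation}\label{eq:blocks}
 |X_j|\le\mu Y_{\ell\lceil j/\ell\rceil}\le\mu Y_{j+\ell}\qquad\text{for all }j~.
\end{equation}

\begin{lemma}\label{lem:contr}
One can choose $\Gamma$ and $\xi_0>0$, depending only on $M,\nu,\eta$, so that the
following holds for $\xi=\xi_0\Lambda^{-1/2}$. If $q$ is $\xi^4$-flat with slope
$\rho\in[1,R]$, and $\ell\le\xi^4q$, then $\mathcal P(\ell,\mu)$ implies
$\mathcal P(3q,\mu/2)$.
\end{lemma}

\begin{proof}
We assume that $\xi_0$ is small and that $2\Gamma\xi_0^2\le1$. The constants below
do not depend on $\Gamma$ or $\xi_0$. Set
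\[ b=\lceil\xi^2q\rceil\le2\xi^2q~,\qquad Q(\theta)=Y_b(\theta)/s_b(\theta)~. \]
From \eqref{eq:Yflat} on, we compute in the metric $Q(\theta)$.

\vspace{1mm}\noindent
{\em Step 1: $Q$ is almost invariant.} Let $I\subset[0,4q)$ be a segment with
$|I|\ge b$, and let $I_\pm$ be the two complementary segments. In the metric
$Y_{4q}/s_{4q}$, flatness gives
\begin{align*}
 \rho|I|-\xi^4\rho q\le\sqrt{\det Y_I}\le\tfrac12\tr Y_I
 &\le s_{4q}-\sqrt{\det Y_{I_-}}-\sqrt{\det Y_{I_+}}\\
 &\le\rho|I|+3\xi^4\rho q~.
\end{align*}
Thus both the arithmetic and the geometric mean of the eigenvalues of $Y_I$ are
$\rho|I|(1+O(\xi^2))$, and the eigenvalues themselves are $\rho|I|(1+O(\xi))$.
Comparing with the case $I=[0,b)$, we get
\begin{equation}\label{eq:Yflat}
 Y_I=\rho|I|\,(\Id+O(\xi))~.
\end{equation}
The case $I=[i,i+b)$ shows that
\begin{equation}\label{eq:inv}
 d\big(Q(\theta+i\alpha)[\Phi_i(\theta)],\,Q(\theta)\big)=O(\xi)~,\qquad0\le i\le3q~.
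\end{equation}

\noindent
{\em Step 2: a priori bounds.} Let $b\le N\le3q$, $j\le N$, and $u=\mu\rho N|t|$. We
claim that for $u\le c$
\begin{equation}\label{eq:apriori}
\begin{gathered}
 \|X_j(\theta)\|\le C\mu\rho N~,\qquad\|\Psi_j(\theta,t)-\Id\|\le Cu~,\\
 \|X_j(\theta+t)-X_j(\theta)\|\le C\mu\rho N\,u^\nu~.
\end{gathered}
\end{equation}
Let $I_i=[i\ell,(i+1)\ell)$ and $j_i=|I_i\cap[0,j)|$. Then
\[ X_j(\theta+t)=\sum_{0\le i<j/\ell}Z_i(t)[\Psi_{i\ell}(\theta,t)]~,\qquad
   Z_i(t)=X_{j_i}(\theta+i\ell\alpha+t)[\Phi_{i\ell}(\theta)]~. \]
By flatness, $\lambda\le2\Gamma\xi^4\mu\rho q\le\mu\rho N$. Hence
$\mathcal P(\ell,\mu)$ gives, for $u\le1$,
\[ |Z_i(0)|\le\mu Y_{I_i}(\theta)~,\qquad|Z_i(t)-Z_i(0)|\le\mu u^\nu Y_{I_i}(\theta)~. \]
Also, $\sum_i\|Y_{I_i}\|\le\tr Y_{N+\ell}\le3\rho N$ by \eqref{eq:Yflat}. Therefore
$\|X_j(\theta+t)\|\le C\mu\rho N$ as long as $\max_{j\le N}\|\Psi_j\|\le2$. By
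\eqref{eq:psi} and continuity in $t$, this proves the first two bounds. The third
one then follows from the same decomposition.

Since $Y_b(\theta+t)=\sum_{j<b}(\Phi_j^T\Phi_j)(\theta)[\Psi_j(\theta,t)]$, the case
$N=b$ also gives
\begin{equation}\label{eq:Qlip}
 d(Q(\theta+t),Q(\theta))\le C\mu\rho b|t|\qquad\text{for }\mu\rho b|t|\le c~.
\end{equation}

\noindent
{\em Step 3: the traceless part of $X_q$.} Write $X_q=A(\theta)\Id+X^\circ$ with
$\tr X^\circ=0$. Choose $t$ so that $u=\mu\rho qt=\sqrt\xi$, and let
$\Psi=\Psi_q(\theta,t)$. By \eqref{eq:inv} and \eqref{eq:Qlip}, consecutive metrics
in the list
\begin{gather*}
 Q(\theta)[\Psi]~,\quad Q(\theta+q\alpha)[\Phi_q(\theta+t)]~,\quad
 Q(\theta+t+q\alpha)[\Phi_q(\theta+t)]~,\\ Q(\theta+t)~,\quad Q(\theta)
\end{gather*}
are at distance $O(\xi)$. Hence $\Psi^T\Psi=\Id+O(\xi)$. On the other hand,
\eqref{eq:psi} and \eqref{eq:apriori} give $\Psi=\Id+tJX_q+O(u^{1+\nu})$, so that
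$\Psi^T\Psi=\Id+2tJX^\circ+O(u^{1+\nu})$. Comparing the two, we obtain
\begin{equation}\label{eq:traceless}
 \|X^\circ\|\le C\xi^{\nu/2}\mu\rho q~.
\end{equation}

\noindent
{\em Step 4: the trace of $X_q$.} Let $a(\theta)=\frac12\tr(Q(\theta)^{-1}X_b(\theta))$.
Consider the identity
\[ \sum_{i<q}X_{[i,i+b)}=bX_q+\sum_{j<b}\big(X_{[q,q+j)}-X_j\big)~. \]
By \eqref{eq:inv} and \eqref{eq:apriori}, the last sum is $O(\mu\rho b^2)$, and
$\frac12\tr X_{[i,i+b)}=a(\theta+i\alpha)+O(\xi\mu\rho b)$. Therefore
\begin{equation}\label{eq:birk}
 A(\theta)=\frac1b\sum_{i<q}a(\theta+i\alpha)+O(\xi\mu\rho q)~.
\end{equation}
Next, we claim that
\begin{equation}\label{eq:osc}
 |a(\theta+t)-a(\theta)|\le C\xi_0^{2\nu}\mu\rho b\qquad\text{for }|t|\le2/q~.
\end{equation}
In the $C^{1+\nu}$ case this follows from \eqref{eq:apriori} and \eqref{eq:Qlip},
because $\mu\rho b|t|\le4MR\xi^2=4M\xi_0^2$. In the analytic case, let
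$\mathrm{adj}$ denote the adjugate matrix, and consider
\[ F=\frac{\tr(\mathrm{adj}(Y_b)X_b)}{2\rho b}=\frac{s_b}{\rho b}\,a
    =a+O(\xi^2\mu\rho b)~. \]
On $\R$ we have $|F|\le C\mu\rho b$, and $\mu\rho b\ge\mu\ell\ge1$. By
Lemma~\ref{lem:bern}, $|F'|\le Cb\cdot\mu\rho b$, which proves \eqref{eq:osc}.

From \eqref{eq:birk}, \eqref{eq:osc} and (O2) we get
\[ A(\theta)=\frac qb\int a+O(\xi_0^\nu\mu\rho q)~, \]
so $A$ is almost constant. The loop $\theta\mapsto\Phi_q(\theta)e_1$ in
$\R^2\setminus\{0\}$ has winding number zero, as one sees by deforming $f$ to $0$.
Hence its argument has a critical point. At this point $e_1^TX_qe_1=0$, so $X_q$ is
not definite, and $|A|\le\|X^\circ\|$. Together with \eqref{eq:traceless}, this yields
\begin{equation}\label{eq:Xq}
 \|X_q(\theta)\|\le C\xi_0^{\nu/2}\mu\rho q\qquad\text{for all }\theta~.
\end{equation}

\noindent
{\em Step 5: conclusion.} For $j\le3q$, split $[0,j)$ into segments of length $q$
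and a shorter remainder. Estimate the former by \eqref{eq:Xq} and \eqref{eq:inv},
and the latter by \eqref{eq:blocks} and \eqref{eq:Yflat}. This gives
$\|X_j\|\le(1+C\xi_0^{\nu/2})\mu\rho q$. Since $Y_{3q}=3\rho q(\Id+O(\xi))$, for small
$\xi_0$ we obtain \eqref{eq:Pa} for the pair $(3q,\mu/2)$.

The new value of $\lambda$ is $\lambda'\ge\Gamma\mu\rho q$. Thus in
\eqref{eq:apriori} with $N=3q$ we have $u\le3\lambda'|t|/\Gamma$, and \eqref{eq:Pb}
for the pair $(3q,\mu/2)$ follows if $\Gamma$ is large. Finally,
$3q\cdot\mu/2\ge\ell\mu\ge1$. We fix first $\Gamma$ and then $\xi_0$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $k\ge C\Lambda^5\ln(2\Lambda)\ln R$, and suppose that $r_L\le R$ for all
$L\le q_k$. Then $\mathcal P(\ell,\mu)$ holds for some $\ell\le q_k$ and some
$\mu\le\exp(-ck/\ln(2\Lambda))$.
\end{prop}

\begin{proof}
Let $\epsilon=\xi^4=\xi_0^4\Lambda^{-2}$ and $m=\lceil C\ln(2\Lambda)\rceil$. We take
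$C$ so large that Lemma~\ref{lem:flat} applies and $q_i\le\epsilon q_{i+m}$ for all
$i$. Consider the indices $i=0,2m,4m,\dots$ with $i+2m\le k$. Call $i$ good if
$\rho_{i+2m}\le(1+c_0\epsilon^2/\Lambda)\rho_i$. Since $\rho_k\le R$, at most
$C\Lambda^5\ln R$ indices are not good. Hence at least $k/(8m)$ are good.

Start from $\mathcal P(1,M)$ and go through the good indices in increasing order.
On reaching $i$ we have $\mathcal P(\ell,\mu)$ with $\ell\le q_i$.
Lemmas~\ref{lem:flat} and~\ref{lem:contr} then give $\mathcal P(3q_{i+m},\mu/2)$,
and $3q_{i+m}\le q_{i+2m}$. At the end, $\mu\le M2^{-k/(8m)}$.
\end{proof}

\subsection{From one convergent to the next}

\begin{lemma}\label{lem:step}
There exists an absolute constant $K$ with the following property. Let $p/q$ be a
convergent of $\alpha$, $\delta=|q\alpha-p|$, and let $h\ge\max(R,K)$ be an integer.
Suppose that
\begin{enumerate}
\item[(i)] $r_L\le R$ for all $L\le2hq$;
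\item[(ii)] $\mathcal P(\ell,\mu)$ holds with $\ell\le q$ and $\mu\le h^{-K}$;
\item[(iii)] $\big||D_q(0)|-2\big|\ge1/h$.
\end{enumerate}
Then $\bar r_L\le(1+Ch^{-1/2})R$ for all $L$ such that $L\delta\le h^3$.
\end{lemma}

\begin{proof}
Here the constants $C$ are absolute and do not depend on $K$. Thus every quantity
$h^C\mu$ below is less than any prescribed negative power of $h$, once $K$ is large.

\vspace{1mm}\noindent
{\em Step 1: uniform bounds.} Choose a multiple $L$ of $\ell$ in $[(h+2)q,(h+3)q]$.
By (i), $s_L(\theta_0)\le2h^2q$ for some $\theta_0$. By \eqref{eq:blocks} and
Lemma~\ref{lem:lip}, $1/s_L$ is $4\mu$-Lipschitz, so $s_L(\theta')\le4h^2q$ for
$|\theta'-\theta_0|\le2/q$. By (O2), every point of $\T$ has the form
$\theta'+i\alpha$ with such a $\theta'$ and $0\le i<q$. Hence $s_{(h+1)q}\le4h^2q$
everywhere.

Choose a multiple $N$ of $\ell$ in $[hq,(h+1)q]$, and compute in the metric
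$G(\theta)=Y_N(\theta)/s_N(\theta)$. By \eqref{eq:blocks} and Lemma~\ref{lem:lip},
$\|X_j\|\le4h^2\mu q$ for $j\le N$, and
$d(G(\theta+t),G(\theta))\le Ch^2\mu q|t|$. Therefore \eqref{eq:psi} gives
\begin{equation}\label{eq:psismall}
 \|\Psi_j(\theta,t)-\Id\|\le Ch^2\mu q|t|~,\qquad j\le N~,\quad|t|\le h/q~.
\end{equation}
Let $P=\Phi_q(\theta)$ and $P_i=\Phi_{iq}(\theta)$, $0\le i<h$. We have
$Y_q\le4h^2qG$ and $\det Y_q\ge q^2$, hence $Y_q\ge qG/(4h^2)$ at every phase. Also,
\[ G(\theta+iq\alpha)\ge\tfrac12G(\theta)~,\qquad
   Y_q(\theta+iq\alpha)[P_i]\le Y_N(\theta)\le4h^2qG(\theta)~. \]
It follows that $\|P_i^{\pm1}\|\le Ch^2$.

\vspace{1mm}\noindent
{\em Step 2: ellipticity.} By \eqref{eq:psismall},
$\Phi_q(\theta+iq\alpha)=P+O(h^C\mu)$. Thus $P_{i+1}^{-1}PP_i=\Id+O(h^C\mu)$ for
$i<h-1$. Multiplying these relations, we get
\begin{equation}\label{eq:power}
 P^i=P_i+O(h^C\mu)~,\qquad0\le i<h~.
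\end{equation}
In particular, $\|P^{h-1}\|\le Ch^2$, so $|\tr P|\le2+C(h^{-1}\ln h)^2<2+1/h$. By
(iii), $|D_q(0)|\le2-1/h$.

Next, for $0\le j\le q$ and $|t|\le2/q$,
\begin{equation}\label{eq:comm}
\begin{split}
 \Phi_j(\theta)^{-1}\Phi_q(\theta+j\alpha)\Phi_j(\theta)
   &=\Psi_j(\theta,q\alpha-p)P=P+O(h^C\mu q\delta)~,\\
 \Phi_q(\theta+t)&=P\,\Psi_q(\theta,t)=P+O(h^C\mu)~.
\end{split}
\end{equation}
Taking traces and using (O2), we see that the oscillation of $D_q$ on $\T$ is
$O(h^C\mu)$. Hence $|D_q(\theta)|\le2-1/(2h)$ for all $\theta$.

\vspace{1mm}\noindent
{\em Step 3: an almost invariant metric.} The elliptic matrix $P$ preserves a unique
metric, namely
\[ Q(\theta)=\pm\big(4-(\tr P)^2\big)^{-1/2}J(P-P^{-1})~. \]
By this formula, $\|Q\|\le h^C$, and a perturbation of $P$ in $SL_2(\R)$ of size
$\epsilon\le h^C\mu$ moves $Q$ by a distance at most $h^C\epsilon$. Thus
\eqref{eq:comm} shows that $d(Q(\theta+t),Q(\theta))\le1/h$ for $|t|\le2/q$, and that
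\[ d\big(Q(\theta+j\alpha)[\Phi_j(\theta)],\,Q(\theta)\big)\le h^C\mu q\delta~,
   \qquad j\le q~. \]
By the triangle inequality, for arbitrary $j$ the last distance is at most
$h^C\mu\delta(j+q)$. This is at most $1/h$ if $j\delta\le h^3$.

Let $g(\theta)=\frac12\tr Q(\theta)^{-1}$, where the trace is taken in the original
coordinates. For $L\delta\le h^3$, \eqref{eq:amgm} now gives
\begin{equation}\label{eq:sumg}
 s_L\le\tfrac12\tr(Q^{-1}Y_L)=(1+O(1/h))\sum_{j<L}g(\theta+j\alpha)~.
\end{equation}
Thus $\bar r_L\le(1+C/h)\int g$, and it remains to bound $\int g$.

\vspace{1mm}\noindent
{\em Step 4: the integral of $g$.} The function $g$ changes by a factor $1+O(1/h)$
over distances $2/q$. By \eqref{eq:sumg} and (O2),
\[ y:=\tfrac12\tr(Q^{-1}Y_q)=(1+O(1/h))\,q\int g~. \]
Now compute in the metric $Q(\theta)$, which changes all norms by at most a factor
$h^C$. Then $P=e^{\phi J}$ with $|\sin\phi|\ge ch^{-1/2}$. By \eqref{eq:psismall} and
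\eqref{eq:power},
\[ Y_{hq}=\sum_{i<h}Y_q(\theta+iq\alpha)[P_i]
   =\sum_{i<h}Y_q(\theta)[e^{i\phi J}]+O(h^C\mu y)=y\big(h\,\Id+O(h^{1/2})\big)~. \]
In the last step we used that the traceless parts of the summands form a geometric
progression, whose ratio is a rotation through the angle $2\phi$. Consequently
$s_{hq}\ge(1-Ch^{-1/2})hq\int g$ for every $\theta$. By (i),
$\int g\le(1+Ch^{-1/2})R$.
\end{proof}

\section{Proofs of the theorems}\label{s:pfs}

We first show that, apart from a small set of energies, membership in $\A(\alpha)$
can be detected at a finite scale.

\begin{prop}\label{prop:crit}
Let $R\ge2$ and $n\ge C_1\Lambda^5\ln(2\Lambda)\ln R$, where $C_1=C_1(M,\nu,\eta)$ is
large. Then for every $\alpha$ that has an $n$-th convergent,
\[ \big|\{|E|\le M+2\mid r_L\le R\text{ for all }L\le q_n\}\setminus\A(\alpha)\big|
   \le C\exp\Big(-\frac{cn}{\ln(2\Lambda)}\Big)~. \]
\end{prop}

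\begin{proof}
Let $k_0=\lfloor n/2\rfloor$ and $h_k=\lfloor e^{\tau k}\rfloor$, where
$\tau=c/\ln(2\Lambda)\le1/10$. We take $c$ so small that Proposition~\ref{prop:decay},
applied with $2R$ in place of $R$, gives $\mu\le h_k^{-K}$ for $k\ge k_0$. If $C_1$ is
large, then
\[ h_{k_0}\ge\max(2R,K)~,\qquad2h_{k_0}q_{k_0}\le q_n~,\qquad
   \sum_{k\ge k_0}h_k^{-1/2}\le e^{-\tau n/5}~. \]
Moreover, with $C$ from Lemma~\ref{lem:step}, the numbers $R_{k_0}=R$,
$R_{k+1}=(1+Ch_k^{-1/2})R_k$ do not exceed $2R$.

Discard the energies for which $\big||D_{q_k}(0)|-2\big|<1/h_k$ for some $k\ge k_0$.
By Lemma~\ref{lem:level}, their measure is at most $Ce^{-\tau n/5}$. Let $E$ be one of
the remaining energies, with $r_L\le R$ for $L\le q_n$. We prove by induction that
\[ r_L\le R_k\qquad\text{for all }L\le2h_kq_k~. \]
This is true for $k=k_0$. If it is true for $k$, then Proposition~\ref{prop:decay} and
Lemma~\ref{lem:step} give
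\[ r_L\le\bar r_L\le R_{k+1}\qquad\text{for all }L\le h_k^3q_{k+1}~, \]
and for all $L$ if $\alpha=p_k/q_k$. Since $h_k^3\ge2h_{k+1}$, the induction continues.
Thus $\bar r_L\le2R$ for all $L$, and $E\in\A(\alpha)$ by \eqref{eq:off}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:an} and~\ref{thm:sm}]
We may assume that $n$ is large. Let the expansions of $\alpha$ and $\beta$ both begin
with $a_0,\dots,a_n$, so that $|\alpha-\beta|\le q_n^{-2}$. We also allow the
potential to vary: let $\tilde f$ satisfy the same assumptions as $f$, with
$\max|f-\tilde f|\le1/q_n$.

Set $n'=\lfloor n/2\rfloor$. Take $R=e^{cn}$ in the analytic case, and $R=cn^{1/6}$ in
the $C^{1+\nu}$ case. For small $c$, Proposition~\ref{prop:crit} applies to the pair
$(n',2R)$, and $8(M+1)Rq_{n'}\le q_n$.

By Lemma~\ref{lem:kotani}, all $E\in\A(\alpha,f)$ outside a set of measure $2\pi/R$
satisfy $r_L\le R$ for all $L$. Let $L\le q_{n'}$. On $[0,L)$ the potentials generated by
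$(\alpha,f)$ and by $(\beta,\tilde f)$ differ by at most $(M+1)/q_n$. By
Lemma~\ref{lem:lip}, the two values of $1/s_L$ differ by at most $1/(2RL)$. Hence
$r_L\le2R$ for $(\beta,\tilde f)$, and Proposition~\ref{prop:crit} gives
\begin{equation}\label{eq:main}
 |\A(\alpha,f)\setminus\A(\beta,\tilde f)|\le\frac{2\pi}R+
   C\exp\Big(-\frac{cn}{\ln(2\Lambda)}\Big)~.
\end{equation}
The right-hand side is at most $Ce^{-cn}$ or $Cn^{-1/6}$, respectively. The roles of
the two pairs are symmetric, so both estimates follow on taking $\beta=p_n/q_n$ and
$\tilde f=f$. Finally, for each $n$, all numbers sufficiently close to an irrational
$\alpha$ share $a_0,\dots,a_n$ with it. This gives \eqref{eq:inmeasure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $|\alpha-p/q|\le\frac12e^{-2A(n+2)}\le1/(2q_{n+2}^2)$, then $p/q$ lies between
$p_n/q_n$ and $p_{n+1}/q_{n+1}$, so it has an expansion beginning with
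$a_0,\dots,a_n$. Apply Theorem~\ref{thm:an} to $\alpha$ and to $p/q$, with the largest
such $n$ (if there is none, the bound is trivial). The last assertion follows from
the Borel--Cantelli lemma.
\end{proof}

\begin{rmks*}\hfill
\begin{enumerate}
\item {\em The rate cannot be faster than exponential.} Let
$f=2\lambda\cos2\pi\theta$, $0<\lambda<1$. For irrational $\alpha$, $\A(\alpha)$ is the
whole spectrum \cite{BJ}. According to \cite[Section~1.3]{GK}, for all $\alpha$
\[ \int_{\A(\alpha)}E^2\,dE=\tfrac{16}3(1-\lambda^3)
   -8\lambda(1-\lambda)(1+\cos2\pi\alpha)~. \]
For the golden mean this implies
$|\A(\alpha)\triangle S_-(p_n/q_n)|\ge c(\lambda)\,3^{-n}$.

\item {\em There is no uniform modulus of continuity in $|\alpha-p/q|$.} Let
$f_\epsilon=\cos4\pi\theta+\epsilon\cos2\pi\theta$, $0\le\epsilon\le1$. At frequency
$1/2$, with $x=\cos4\pi\theta$,
\[ D_2=(E-x)^2-\epsilon^2(1+x)/2-2~. \]
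Thus $S_-(1/2,f_0)=[-1,1]$. For $\epsilon>0$, testing $x=E$ and $x=\pm1$ shows that
$S_-(1/2,f_\epsilon)\subset[1-\sqrt{4+\epsilon^2},-1]$. On the other hand, by
\eqref{eq:main}, $|\A(\alpha,f_\epsilon)\triangle\A(\alpha,f_0)|\to0$ as $\epsilon\to0$
for each irrational $\alpha$. Hence
$\sup_\epsilon|\A(\alpha,f_\epsilon)\triangle S_-(1/2,f_\epsilon)|\ge1$, however close
$\alpha$ is to $1/2$.
\end{enumerate}
\end{rmks*}

\section{A counterexample of class $C^1$}\label{s:c1}

We start with two continuity properties. The first is a variant of a lemma of Avila
and Damanik \cite{AD}.

\begin{lemma}\label{lem:usc}
If $\beta_k\to\alpha$ in $\R$ and $f_k\to f$ in $C(\T)$, then
$|\A(\beta_k,f_k)\setminus\A(\alpha,f)|\to0$.
\end{lemma}

\begin{proof}
All these sets lie in a compact interval $I$. Given $R$, use \eqref{eq:off} to choose
$L$ such that $\bar r_L>2R$ on $I\setminus\A(\alpha,f)$, apart from a set of measure
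$1/R$. For large $k$, the corresponding quantity for $(\beta_k,f_k)$ exceeds $R$ at the
same energies. By Lemma~\ref{lem:kotani}, the measure in question is then at most
$(2\pi+1)/R$.
\end{proof}

For a rational frequency, set
\[ S^\circ(p/q,f)=\{E\mid\textstyle\max_\theta|D_q(\theta)|<2\}~. \]
If $[E_j^-(\theta),E_j^+(\theta)]$ are the $q$ bands, then $S^\circ$ is the disjoint
union of the (possibly empty) intervals $(\max E_j^-,\min E_j^+)$. Hence
$|S^\circ(p/q,f)|$ is continuous in $f\in C(\T)$.

Call the pair $(p/q,f)$ {\em regular} if $|S_-\setminus S^\circ|=0$. Any pair with
smooth $f$ can be made regular by a smooth perturbation of $f$ that is arbitrarily small
in $C^1$. Indeed, the resultant of $D_q^2-4$ and its $E$-derivative is a polynomial in
the $q$ values of the potential, which does not vanish when these values are far apart.
So we can approximate $f$ by a trigonometric polynomial for which the roots of $D_q^2-4$
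are simple at $\theta=0$, and hence at all but finitely many $\theta$. If
$E\in S_-\setminus S^\circ$, then $D_q^2-4=\partial_\theta D_q=0$ at some $\theta$. Apart
from finitely many exceptions, such an $E$ is a critical value of a simple root, viewed
as a function of $\theta$. Now Sard's theorem applies.

The next lemma shows that a perturbation which is small in $C^1$ can remove a
proportional part of the intersection spectrum.

\begin{lemma}\label{lem:adiab}
Let $f,\chi\in C^\infty(\T)$, $\chi\ge0$, and $S^\circ=S^\circ(p/q,f)$. Let
$p'q-pq'=1$ and $\tilde f(\theta)=f(\theta)+\chi(\theta)\sin(2\pi q'\theta)/q'$. Then, as
$q'\to\infty$,
\[ |S^\circ(p'/q',\tilde f)\cap S^\circ|\to
   \int_{S^\circ}\Big(1-\frac2\pi\int\chi w_E\,d\theta\Big)_+dE~, \]
where the functions $w_E>0$ satisfy $w_E(\theta)+w_E(\theta+p/q)\ge1$.
\end{lemma}

\begin{proof}
Fix $E\in S^\circ$. Let $Q(\theta)$ be the metric preserved by $\Phi_q(\theta)$, and let
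$B=Q^{-1/2}$. By uniqueness, $Q(\theta+p/q)[T(\theta)]=Q(\theta)$, that is,
\[ B(\theta+p/q)^{-1}T(\theta)B(\theta)=e^{\phi(\theta)J}~. \]
The function $\phi$ is smooth and periodic, because $B$ and $T$ are homotopic to
constants. Since $|D_q|<2$, we have $\sum_{j<q}\phi(\theta+jp/q)\notin\pi\Z$. Set
$w_E=\frac12(Q^{-1})_{11}$. The relation $Q^{-1}(\theta+p/q)=TQ^{-1}T^T$ gives
\[ w_E(\theta)+w_E(\theta+p/q)=\tfrac12\tr Q^{-1}(\theta+p/q)\ge1~. \]

Now consider the potential $\tilde f$, the frequency $p'/q'=p/q+1/(qq')$, and the energy
$E+x/q'$, where $0\le x\le x_0$. The number $y=\sin2\pi q'\theta$ is constant along each
orbit, and we treat it as a parameter. The one-step transfer matrix is
$\tilde T=T(\Id-\frac{x-y\chi}{q'}Je_1e_1^T)$. Hence
\[ B(\theta+p'/q')^{-1}\tilde T(\theta)B(\theta)
   =e^{\phi J}\Big(\Id+\frac{aJ+U}{q'}\Big)+O(q'^{-2})~, \]
where $U$ is smooth, symmetric and traceless, $a=a_*-(x-y\chi)w_E$, and $a_*$ is a smooth
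function that does not depend on $x$, $y$, $q'$. The errors here are uniform in
$\theta,x,y$.

On smooth symmetric traceless matrix functions, define
$\mathcal TW=e^{-\phi J}W(\cdot+p/q)e^{\phi J}$. The operator $\mathcal T^q$ acts
pointwise as a non-trivial rotation. Thus $1-\mathcal T^q$ is invertible, and so is
$1-\mathcal T$. Solve $W-\mathcal TW=-U$, and replace $B$ by $Be^{W/q'}$. The right-hand
side above becomes $e^{(\phi+a/q')J}+O(q'^{-2})$. Multiply over the orbit
$\theta+\Z/q'$, and replace the Riemann sums by integrals. For the $q'$-step matrix
$\tilde\Phi_{q'}$ we obtain
\begin{gather*}
 B(\theta)^{-1}\tilde\Phi_{q'}(\theta)B(\theta)
   =e^{(\psi(x)+\kappa\sin2\pi q'\theta)J}+O(1/q')~,\\
 \psi(x)=q'\int\phi+\int a_*-x\int w_E~,\qquad\kappa=\int\chi w_E~.
\end{gather*}

Fix $\epsilon>0$ and let $q'$ be large. If $\mathrm{dist}(\psi(x),\pi\Z)>\kappa+\epsilon$,
this matrix is elliptic for all $\theta$. If
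$\mathrm{dist}(\psi(x),\pi\Z)<\kappa-\epsilon$, its lower left entry changes sign as
$\theta$ varies. It is then triangular, and hence not elliptic, for some $\theta$. Since
$\int w_E\ge1/2$, the proportion of $x\in[0,x_0]$ for which
$E+x/q'\in S^\circ(p'/q',\tilde f)$ equals $(1-2\kappa/\pi)_++O(1/x_0)+o(1)$, with an
absolute constant in $O(1/x_0)$. Integrate this over $E\in S^\circ$, which is a finite
union of intervals. Then let $q'\to\infty$, and finally $x_0\to\infty$.
\end{proof}

\begin{lemma}\label{lem:kill}
For any smooth $f$, any rational $p/q$ and any $\delta>0$, there exist a smooth $f_*$ and
a rational $\beta$ such that
\[ \|f_*-f\|_{C^1}<\delta~,\qquad|\beta-p/q|<\delta~,\qquad|S_-(\beta,f_*)|<\delta~. \]
\end{lemma}

\begin{proof}
We may assume that $(\beta_0,f_0)=(p/q,f)$ is regular. Let $\epsilon>0$ be small and
$N=\lfloor\epsilon^{-3/2}\rfloor$. Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on
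$[-\delta/8,\delta/8]$ and vanishes outside $[-\delta/4,\delta/4]$. Given a regular pair
$(\beta_i,f_i)$, $i<N$, set
\[ u_i=f_i'-f_0'~,\qquad\chi_i=\epsilon\,\zeta(u_i)~. \]
Apply Lemma~\ref{lem:adiab} with $\chi=\chi_i$ and a large $q'$. Perturb the resulting
pair slightly to make it regular, and call it $(\beta_{i+1},f_{i+1})$. Below, $o(1)$
denotes a quantity that these choices make as small as we like. Both
$\beta_{i+1}-\beta_i$ and $\max|f_{i+1}-f_i|$ are $o(1)$, and, uniformly in $\theta$,
\[ u_{i+1}=u_i+2\pi\chi_i\cos2\pi q'\theta+o(1)~. \]
Because of the cutoff, $\max|u_i|<\delta/4+7\epsilon$ for all $i$. By the
Riemann--Lebesgue lemma, $\int u_{i+1}^2\le\int u_i^2+20\epsilon^2$, so
$\int u_i^2\le20\sqrt\epsilon$. For small $\epsilon$ it follows that $\chi_i=\epsilon$ on a
set of measure at least $3/4$. Then
$\chi_i(\theta)=\chi_i(\theta+\beta_i)=\epsilon$ on a set of measure at least $1/2$, and
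therefore $\int\chi_iw_E\ge\epsilon/4$. Lemmas~\ref{lem:adiab} and~\ref{lem:usc}, together
with regularity and the continuity of $|S^\circ|$, give
\[ |S_-(\beta_{i+1},f_{i+1})|\le\Big(1-\frac\epsilon{2\pi}\Big)|S_-(\beta_i,f_i)|+o(1)~. \]
Since $N\epsilon\to\infty$ as $\epsilon\to0$, the pair $(\beta_N,f_N)$ has the required
properties for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c1}]
We construct rationals $\alpha_j$ and smooth functions $f_j$ with
$|S^\circ(\alpha_j,f_j)|>3$, starting from $\alpha_0=0$, $f_0=0$. Given
$(\alpha_j,f_j)$, apply Lemma~\ref{lem:kill} with a small $\delta_j\le2^{-j}$. This
produces $f_{j+1}$ and $\beta_j$ such that
\[ |S_-(\beta_j,f_{j+1})|<2^{-j}~,\qquad|S^\circ(\alpha_j,f_{j+1})|>3~, \]
the latter by the continuity of $|S^\circ|$. Lemma~\ref{lem:adiab} with $\chi=0$ then
provides $\alpha_{j+1}>\alpha_j$, as close to $\alpha_j$ as we wish, with
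$|S^\circ(\alpha_{j+1},f_{j+1})|>3$.

If the steps decrease fast enough, then $\alpha_j$ converges to a Liouville number
$\alpha$, and $f_j\to f$ in $C^1$. By Lemma~\ref{lem:usc}, the condition
$|S_-(\beta_j,\cdot)|<2^{-j}$ is open in $C(\T)$, so we can also ensure that it holds for
$f$, for every $j$. Finally, $\beta_j\to\alpha$, and $|\A(\alpha,f)|\ge3$ by
Lemma~\ref{lem:usc}.
\end{proof}

\end{document}
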